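\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\newcommand{\fanpoints}{\coordinate (s) at (0,0); \coordinate (a) at (-2,.3);
 \coordinate (u) at (-1.4,1.6); \coordinate (z) at (0,2); \coordinate (y) at (1.4,1.6);
 \coordinate (b) at (2,.3); \coordinate (c) at (-.65,.85);}
\newcommand{\fanrim}{\draw (s)--(a)--(u)--(z)--(y)--(b)--cycle; \draw (s)--(y);
 \foreach \p in {s,a,u,z,y,b} {\fill (\p) circle (2pt);}
 \node[below] at (s) {$s$}; \node[left] at (a) {$a$}; \node[above right] at (y) {$y$};}

\begin{document}
\title{Two bijections on planar maps via edge contraction}
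\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short bijective proofs that rooted non-separable maps with $n$ edges are as numerous as rooted irreducible triangulations with $n+3$ vertices, and that rooted loopless maps with $n$ edges are as numerous as rooted triangulations with $n$ inner vertices. In each of the four families we cut out the part of the map that obstructs the contraction of one edge at the root vertex, and then contract that edge. This leaves two smaller maps and an integer, subject to the same rule on both sides. The proofs use no orientations, tree encodings or decomposition into blocks. We also check that the first bijection is the one Fusy obtained from bipolar orientations and transversal structures.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Tutte~\cite{Tu62,Tu63}, many families of rooted planar maps are known to be counted by simple product formulas. Sometimes one formula serves two families that look unrelated, and one would like a bijection to account for this. We consider two such cases:
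\begin{description}
\item[(i)] for $n\geq 2$, non-separable maps with $n$ edges and irreducible triangulations with $n+3$ vertices are both counted by $\frac{2(3n-3)!}{n!(2n-1)!}$;
\item[(ii)] for $n\geq 0$, loopless maps with $n$ edges and triangulations with $n$ inner vertices are both counted by $\frac{2(4n+1)!}{(n+1)!(3n+2)!}$.
\end{description}

Wormald~\cite{Wo80} gave the first bijection for (ii), by matching two generating trees. Fusy~\cite{Fu10} gave bijections for both statements. For (i) he passes from plane bipolar orientations to $N$-avoiding posets and then to transversal structures, and shows that these steps match the minimal elements of two distributive lattices. He deduces (ii) by decomposing maps into blocks and triangulations into irreducible components. One can also reach (i) through two encodings by ternary trees~\cite{Sc98,Fu09}, and Fang~\cite{Fa18a} found a non-recursive bijection for (ii) through two depth-first encodings by labelled trees.

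In this article both statements are proved by one operation. We try to contract a prescribed edge at the root vertex. The result may leave the family, because of a $2$-vertex cut or a short cycle through that edge. But these obstructions are nested, so we can cut out the largest one and then contract. What we cut out is an arbitrary map $X_2$ of the family, and what remains is an arbitrary map $X_1$ of the family. To go back, we only need the number $j$ of edges that stayed at the root vertex. The range of $j$ depends only on the root degree of $X_1$, and this gives the bijections.

Section~\ref{sec:one} proves (i) and Section~\ref{sec:two} proves (ii). The two sections are independent and use only elementary planarity. The main new step is the decomposition of irreducible triangulations (Lemma~\ref{lem:I}); the other three decompositions have close relatives in the literature, discussed after Theorems~\ref{thm:one} and~\ref{thm:two}. Section~\ref{sec:link}, which the proofs do not need, identifies our first bijection with Fusy's.

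\section{Preliminaries}
\subsection{Planar maps}
A \emph{map} is a connected graph, possibly with loops and multiple edges, embedded in the plane and considered up to deformation. All maps are \emph{rooted}: a corner of the outer face is marked. Its vertex is the \emph{root vertex}, always called $s$. The \emph{list} of a map is the sequence of half-edges met on turning clockwise around $s$ from the marked corner. The first of them belongs to the \emph{root edge}. Bounded faces, and vertices not on the outer face, are \emph{inner}. A map is \emph{simple} if it has no loops or multiple edges. We use the following families.
\begin{itemize}
\item \emph{Loopless maps}, including the \emph{vertex-map}, which has no edge.
\item \emph{Non-separable maps}: loopless maps, with at least one edge, that stay connected when any one vertex is deleted.
\item \emph{Triangulations of the $d$-gon}: simple maps whose outer face is bounded by a $d$-cycle and whose inner faces are bounded by $3$-cycles. For $d=3$ we just say \emph{triangulations}.
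\item \emph{Irreducible triangulations}: triangulations of the $4$-gon in which the interior of every $3$-cycle is a face. If such a map has a \emph{diagonal}, that is, an edge between opposite outer vertices, then it has no inner vertex.
\end{itemize}

\begin{fact}\label{fact}
\emph{(a)} No face of a non-separable map has two corners at the same vertex.

\emph{(b)} If two cycles of a map meet exactly in a path, and some face is inside both, then one cycle encloses the other.
\end{fact}
\begin{proof}
For (a), a curve joining the two corners through the face would show that the vertex is a cut vertex. For (b), the union of the cycles has two bounded regions, and each cycle encloses one or both of them.
\end{proof}

\subsection{Three operations}
To \emph{pull} an interval of the list, possibly empty, is to move its half-edges to a new vertex and join that vertex to $s$ by a new edge, which takes the place of the interval in the list. Contracting the new edge undoes this.

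To \emph{graft} a loopless map $M_2$ on an edge $e$ from $s$ to $w$ is to identify $e$ with the root edge of $M_2$, the root vertex going to $s$, and to draw the rest of $M_2$ alongside $e$. The side is chosen so that, in clockwise order, the half-edges of $M_2$ start with $e$ at $s$ and end with $e$ at $w$.

To \emph{fill} a face bounded by a $d$-cycle through $s$ with a triangulation $T_2$ of the $d$-gon is to draw $T_2$ in that face, with its outer cycle on the boundary and its root vertex at $s$.

\section{Bijection between non-separable maps and irreducible triangulations}\label{sec:one}
Let $\cN$ consist of the non-separable maps and the \emph{loop-map} (one vertex, one loop). The \emph{size} $|M|$ of $M\in\cN$ is its number of non-root edges, and its \emph{label} is $k(M)=\deg(s)-1$. Let $\cI$ be the family of irreducible triangulations. The size $|T|$ of $T\in\cI$ is its number of inner vertices, and its label is $k(T)=\deg(s)-2$.

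Each family has two maps of size $0$. The single edge, and the $4$-gon with the diagonal avoiding $s$, have label $0$. The loop-map, and the $4$-gon with the diagonal at $s$, have label $1$; we call these two \emph{exceptional}.

A triple $(X_1,j,X_2)$, with $X_1,X_2$ in the same family, is \emph{admissible} if $0\leq j<k(X_1)$ and $X_2$ is not exceptional. From such a triple we shall build a map $X=[X_1,j,X_2]$. It will be immediate from the construction that
\begin{equation}\label{eq:rule}
|X|=|X_1|+|X_2|+1,\qquad k(X)=k(X_2)+j+1.
\end{equation}

\subsection{Decomposing non-separable maps}
Let $(M_1,j,M_2)$ be admissible, and let $h_0,h_1,\dots,h_k$ be the list of $M_1$. Pull $h_1,\dots,h_{k-j}$ to a new vertex $w$, and graft $M_2$ on the new edge $e$. The result is $[M_1,j,M_2]$.

\begin{lemma}\label{lem:N}
This is a bijection from the admissible triples of $\cN$ to the maps of $\cN$ of positive size.
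\end{lemma}
\begin{proof}
Given two vertices $s,w$ of a map $M$, a \emph{piece} is either an edge from $s$ to $w$, or a component of $M-\{s,w\}$ together with its attachments to $s$ and $w$.

Let $M=[M_1,j,M_2]$, and let $P$ be the part formed by the edges of $M_1$. If $M_1$ is the loop-map, $P$ is an edge from $s$ to $w$, and $M$ is non-separable because $M_2$ is. Otherwise $P-\{s,w\}=M_1-s$ is connected, and is attached to $s$ by $h_0$ and to $w$ by $h_1$. Delete a vertex $x$ of $M$. What is left of $M_2$ is connected, and every remaining vertex of $P$ is still joined to $s$ or $w$: for $x\in P-\{s,w\}$ this holds because $M_1-x$ is connected, and for other $x$ by the preceding sentence. So $M$ is non-separable. In both cases $e$ is the second edge in the list and $P$ is the piece containing the root edge, so $M$ determines the triple.

Conversely, let $M\in\cN$ have positive size. Let $e=sw$ be the second edge in its list, $P$ the piece containing the root edge, and $M_2$ the union of the other pieces, rooted at $e$. Let $M_1$ be obtained from $P+e$ by contracting $e$. As $M$ has no cut vertex, each piece is attached to both $s$ and $w$, and deleting any other vertex leaves each remaining vertex of a piece joined to $s$ or $w$ within that piece. Hence $M_2$ is non-separable, and $M_1$ is non-separable or the loop-map. The piece $P$ lies in a single face of $M_2$, the one just before $e$ at $s$. By Fact~\ref{fact}(a), $M$ is therefore $P+e$ with $M_2$ grafted on $e$. So $M=[M_1,j,M_2]$, where $j$ counts the non-root edges of $P$ at $s$. Finally $j<k(M_1)$, since $P$ is attached to $w$.
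\end{proof}

\subsection{Decomposing irreducible triangulations}
Let $(T_1,j,T_2)$ be admissible, and let $u_0,\dots,u_{k+1}$ be the neighbours of $s$ in $T_1$, in the order of the list. Put $a=u_0$, $z=u_{k-j}$ and $y=u_{k-j+1}$. Pull the edges to $u_1,\dots,u_{k-j}$ to a new vertex $c$, and add the edge $ac$ so as to form a face $sac$. Call this simple map $T'$. Its inner faces are triangles, except for one bounded by the $4$-cycle $\gamma=sczy$. Filling that face with $T_2$ gives $[T_1,j,T_2]$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.82]
\begin{scope}
\fanpoints \draw (s)--(u) (s)--(z); \fanrim
\node[above left] at (u) {$u_1$}; \node[above] at (z) {$z$};
\end{scope}
\begin{scope}[xshift=5.8cm]
\fanpoints \fill[black!15] (s)--(c)--(z)--(y)--cycle;
\draw (s)--(c)--(z) (a)--(c)--(u); \fanrim
\fill (c) circle (2pt); \node at (-.75,.52) {$c$};
\node[above] at (z) {$z$}; \node at (.2,1.1) {$T_2$};
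\end{scope}
\begin{scope}[xshift=11.6cm]
\fanpoints \fill[black!15] (s)--(c)--(y)--cycle;
\draw (s)--(c)--(z) (a)--(c)--(u) (c)--(y); \fanrim
\fill (c) circle (2pt); \node at (-.75,.52) {$c$};
\node at (.1,.7) {$T_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the faces of $T_1$ at $s$, with $k=3$. Middle: $[T_1,1,T_2]$ for irreducible triangulations. Right: the analogous construction for triangulations (Section~\ref{sec:T}).}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:I}
This is a bijection from the admissible triples of $\cI$ to the maps of $\cI$ of positive size.
\end{lemma}
\begin{proof}
In a simple map in which $a,c$ are the first two neighbours of $s$, a \emph{pocket} is a $4$-cycle $scz'y'$ such that $y'\neq a$ and $z'$ is not adjacent to $s$. The following holds for any triangulation $T_1$ of the $4$-gon:
\begin{itemize}
\item[$(*)$] $T_1$ is irreducible if and only if every $3$-cycle of $T'$ bounds a face and $\gamma$ is the only pocket of $T'$.
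\end{itemize}
Indeed, $a$ is the only common neighbour of $s$ and $c$ in $T'$. So contracting $sc$ matches the pockets and the $3$-cycles of $T'$, other than $sac$, one-to-one with the $3$-cycles of $T_1$. It also matches the inner faces other than $sac$ with those of $T_1$. This proves $(*)$.

\smallskip
\emph{Every $T\in\cI$ of positive size has a largest pocket.} Since $T$ has no diagonal, $c$ is an inner vertex. Let $b$ be the third neighbour of $s$. By irreducibility, $a$ and $b$ are the only common neighbours of $s$ and $c$, and $c$ has degree at least $4$. So the two faces along the edge $cb$ together form a pocket. Every pocket avoids the outer vertex $a$, so it has the face $sac$ outside and the face $scb$ inside. Two distinct pockets $scz'y'$ and $scz''y''$ satisfy $z'\neq y''$ and $z''\neq y'$, so they meet exactly in a path. By Fact~\ref{fact}(b) they are nested.

\smallskip
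\emph{Every such $T$ comes from an admissible triple.} Let $\gamma=sczy$ be the largest pocket. With its interior it forms an irreducible triangulation $T_2$, which is not exceptional because $z$ is not adjacent to $s$. Let $T'$ be $T$ without the interior of $\gamma$. The edge $cb$ has been removed, so $a$ is the only common neighbour of $s$ and $c$ in $T'$. Deleting $ac$ and contracting $sc$ therefore gives a triangulation $T_1$ of the $4$-gon, and $T'$ is obtained from $T_1$ as in the construction. Here $j$ is the number of edges after $sy$ in the list, and $j<k(T_1)$ because $z\neq a$. Every $3$-cycle of $T'$ bounds a face, and every pocket of $T'$ is a pocket of $T$, hence equals $\gamma$. By $(*)$, $T_1$ is irreducible.

\smallskip
\emph{If the triple is admissible, $T=[T_1,j,T_2]$ lies in $\cI$ and determines it.} The cycle $\gamma$ has no chord in $T'$, so $T$ is simple. The $3$-cycles of $T'$ and of $T_2$ bound faces. Any other $3$-cycle consists of a diagonal of $T_2$, necessarily $cy$, and a path $cxy$ with $x$ outside $\gamma$. Then $x=u_h$ with $h<k-j$, and $sxy$ is a $3$-cycle of $T_1$ that does not bound a face, which is impossible. So $T\in\cI$. Finally, $\gamma$ is a pocket of $T$ since $T_2$ is not exceptional. It is the largest one by $(*)$, because a pocket enclosing it lies in $T'$. So the preceding paragraph recovers the triple.
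\end{proof}

\subsection{The bijection}
Define $G_1:\cN\to\cI$ by matching the maps of size $0$ according to their labels, and by
\begin{equation}\label{eq:G}
G_1\big([M_1,j,M_2]\big)=\big[G_1(M_1),\,j,\,G_1(M_2)\big].
\end{equation}

\begin{thm}\label{thm:one}
For every $n\geq2$, $G_1$ maps the rooted non-separable maps with $n$ edges bijectively onto the rooted irreducible triangulations with $n+3$ vertices. It increases the degree of the root vertex by $1$.
\end{thm}
\begin{proof}
Suppose that $G_1$ is a bijection preserving size and label on the maps of size less than $m$, as it is for $m=1$. Then it matches the admissible triples of $\cN$ and of $\cI$ with $|X_1|+|X_2|=m-1$. By Lemmas~\ref{lem:N} and~\ref{lem:I} and by~\eqref{eq:rule}, it is a label-preserving bijection in size $m$. The theorem is the case $m=n-1$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:N} is a variant of the parallel decomposition of non-separable maps~\cite{Fa18b}, in which the root edge itself is contracted. The recursion it yields is that of the $\beta(1,0)$-trees of~\cite{JS98,CS03}. Contracting the next edge instead avoids re-rooting $M_1$, and it is this version that has a simple counterpart on irreducible triangulations. We arrived at it by examining how the bijection of~\cite{Fu10} treats that edge.
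\end{remark}

\section{Bijection between loopless maps and triangulations}\label{sec:two}
Let $\cL$ be the family of loopless maps, with size the number of edges and label $k(M)=\deg(s)$. Let $\cT$ be the family of triangulations, with size the number of inner vertices and label $k(T)=\deg(s)-2$. Each has one map of size $0$, the vertex-map or the triangle, and its label is $0$. In this section a triple $(X_1,j,X_2)$ is \emph{admissible} whenever $0\leq j\leq k(X_1)$. Both constructions below again satisfy~\eqref{eq:rule}.

\subsection{Decomposing loopless maps}
Given an admissible triple $(M_1,j,M_2)$, pull the first $k(M_1)-j$ half-edges in the list of $M_1$ to a new vertex $w$, and call the new edge $e'$. Unless $M_2$ is the vertex-map, add a parallel copy $e$ of $e'$ just before it in the list, and graft $M_2$ on $e$. The result is $[M_1,j,M_2]$.

\begin{lemma}\label{lem:L}
This is a bijection from the admissible triples of $\cL$ to the maps of $\cL$ of positive size.
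\end{lemma}
\begin{proof}
Let $M\in\cL$ have root edge $e=sw$. Let $e'$ be the last edge from $s$ to $w$ in the list, and $j$ the number of edges after it. If $e'=e$, let $M_2$ be the vertex-map. Otherwise let $M_2$ consist of $e$ and everything strictly inside the $2$-cycle $ee'$, and remove it from $M$, keeping $s$ and $w$. Now $e'$ is the only edge from $s$ to $w$, so contracting it gives a loopless map $M_1$, and $M=[M_1,j,M_2]$.

Conversely, $[M_1,j,M_2]$ is loopless and its root edge leads to $w$. No edge of $M_1$ joins $s$ to $w$, since it would be a loop of $M_1$. So $e'$ is the last edge from $s$ to $w$, and the procedure recovers the triple.
\end{proof}

\subsection{Decomposing triangulations}\label{sec:T}
Given an admissible triple $(T_1,j,T_2)$, let $u_0,\dots,u_{k+1}$ be the neighbours of $s$ in $T_1$, and put $a=u_0$ and $y=u_{k-j+1}$. Pull the edges strictly between $sa$ and $sy$ to a new vertex $c$. Add the edges $ac$ and $cy$ so as to form faces $sac$ and $scy$, and fill $scy$ with $T_2$. The result is $[T_1,j,T_2]$; see Figure~\ref{fig}.

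\begin{lemma}\label{lem:T}
This is a bijection from the admissible triples of $\cT$ to the maps of $\cT$ of positive size.
\end{lemma}
\begin{proof}
Let $T\in\cT$ have positive size, and let $a,c,b$ be the first three neighbours of $s$; the vertex $c$ is inner. The $3$-cycles $scy$ with $y\neq a$ have the face $sac$ outside and the face $scb$ inside, and $scb$ is one of them. By Fact~\ref{fact}(b) there is a largest one, $scy$. With its interior it forms a triangulation $T_2$. Once this interior is removed, $a$ and $y$ are the only common neighbours of $s$ and $c$. So deleting $ac$ and $cy$ and contracting $sc$ gives a triangulation $T_1$. We have $T=[T_1,j,T_2]$, where $j$ is the number of edges after $sy$ in the list.

Conversely, $[T_1,j,T_2]$ is a triangulation in which every common neighbour of $s$ and $c$, other than $a$ and $y$, is an inner vertex of $T_2$. So $scy$ is the largest cycle above, and the procedure recovers the triple.
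\end{proof}

\subsection{The bijection}
Let $G_2:\cL\to\cT$ send the vertex-map to the triangle, and $[M_1,j,M_2]$ to $[G_2(M_1),j,G_2(M_2)]$.

\begin{thm}\label{thm:two}
For every $n\geq0$, $G_2$ maps the rooted loopless maps with $n$ edges bijectively onto the rooted triangulations with $n$ inner vertices. It increases the degree of the root vertex by $2$.
\end{thm}
\begin{proof}
Repeat the induction of Theorem~\ref{thm:one} with Lemmas~\ref{lem:L} and~\ref{lem:T}.
\end{proof}

\begin{remark}
The refinement by root degree in Theorem~\ref{thm:two} is due to Wormald~\cite{Wo80}, as is the idea of proving it by isomorphic recursions. We rely on the account of his work in~\cite{Fu10}, according to which he matches generating trees arising from root-edge deletion. Recursions of the same kind underlie the description trees of Cori and Schaeffer~\cite{CS03}, and one for triangulations appears in~\cite{Fa18a}. What contraction brings is a single case and a single cut in each family. Like the bijections for (ii) in~\cite{Wo80,Fu10}, $G_2$ is recursive; we do not claim that it coincides with either.
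\end{remark}

\section{Link with plane bipolar orientations}\label{sec:link}
This section shows that $G_1$ is the mapping $F_1$ of~\cite{Fu10}. Thus Theorem~\ref{thm:one} reproves that $F_1$ is a bijection, and $G_1$ has a non-recursive description.

We recall the definition of $F_1$. Let $M\in\cN$ have positive size and root edge $st$. Delete this edge, and draw the rest with $s$ at the bottom and $t$ at the top. A \emph{bipolar orientation} is an acyclic orientation whose only source is $s$ and whose only sink is $t$. Each inner face is then bounded by two directed paths, its left and right sides, from its source to its sink. The interior vertices of these paths are its left and right \emph{lateral} vertices. A \emph{left-oriented piece} (LOP) is a pair of inner faces $f_1,f_2$ such that the sink of $f_2$ is left lateral on $f_1$ and the source of $f_1$ is right lateral on $f_2$. Exactly one bipolar orientation has no LOP~\cite{Os94}.

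Take this orientation, and add edges $\ell$ and $\rho$ from $s$ to $t$ on the far left and the far right. The vertices of $F_1(M)$ are the edges of this map and two more vertices $s^*,t^*$. They are joined as follows.
\begin{itemize}
\item In each inner face, the top edge of the left side is joined to all edges of the right side, and the bottom edge of the right side to all edges of the left side.
\item At each vertex other than $s,t$, the leftmost ingoing edge is joined to all outgoing edges, and the rightmost outgoing edge to all ingoing edges.
\item $s^*$ is joined to all edges at $s$, in their left-to-right order, and $t^*$ to all edges at $t$.
\end{itemize}
The outer cycle is $s^*,\ell,t^*,\rho$ in clockwise order. We put the root at $s^*$; in~\cite{Fu10} it is at the neighbouring outer corner $\rho$, which is only a change of convention. In size $0$ we set $F_1=G_1$.

\begin{prop}
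The mappings $F_1$ and $G_1$ are equal.
\end{prop}
\begin{proof}
We show that $F_1$ satisfies~\eqref{eq:G}. Let $M=[M_1,j,M_2]$, and let $O_1,O_2$ be the orientations without LOP for $M_1,M_2$ (empty in size $0$). Together with $e$ directed from $s$ to $w$, they give a bipolar orientation $O$ for $M$.

Suppose that $f_1,f_2$ is a LOP of $O$, and let $v$ be the source of $f_1$. Call an inner face \emph{new} if it is an inner face of $M_2$, and \emph{old} otherwise. If $f_2$ is new, then $v$ lies in $M_2-\{s,w\}$, so $f_1$ is new. Neither face is the one along $e$, whose source $s$ and sink $w$ are lateral on no new face. So we have a LOP of $O_2$. If $f_2$ is old, then no vertex of $M_2$ is its sink or is right lateral on it. So $f_1$ is old too, and we have a LOP of $O_1$. Both cases are impossible, hence $F_1(M)$ is computed from $O$.

Let $z$ be the last pulled edge, or $t^*$ if $M_1$ is the loop-map. Let $y$ be the edge that follows $M_2$ at $s$, which is $\rho$ if $j=0$. The three rules give the adjacencies of $F_1(M_1)$, with the following changes. The neighbours of $s^*$ after $\ell$ and up to $z$ are joined to $e$ instead of $s^*$, and $e$ is joined to $s^*$ and $\ell$. Moreover, $s^*,e,z,y$ are joined to one another and to the edges of $O_2$ as $s^*,\ell,t^*,\rho$ are in $F_1(M_2)$. This is the graph of $[F_1(M_1),j,F_1(M_2)]$, with $a=\ell$ and $c=e$. The graph and the oriented outer cycle determine the embedding, by Whitney's theorem applied after adding a vertex in the outer face.
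\end{proof}

\begin{thebibliography}{Fa18b}
\bibitem[CS03]{CS03} R.~Cori and G.~Schaeffer, Description trees and Tutte formulas, \emph{Theoret. Comput. Sci.} 292 (2003), 165--183.
\bibitem[Fa18a]{Fa18a} W.~Fang, Planar triangulations, bridgeless planar maps and Tamari intervals, \emph{European J. Combin.} 70 (2018), 75--91. arXiv:1611.07922.
\bibitem[Fa18b]{Fa18b} W.~Fang, A trinity of duality: non-separable planar maps, $\beta(1,0)$-trees and synchronized intervals, \emph{Adv. in Appl. Math.} 95 (2018), 1--30. arXiv:1703.02774.
\bibitem[Fu09]{Fu09} \'E.~Fusy, Transversal structures on triangulations: a combinatorial study and straight-line drawings, \emph{Discrete Math.} 309 (2009), 1870--1894.
\bibitem[Fu10]{Fu10} \'E.~Fusy, New bijective links on planar maps via orientations, \emph{European J. Combin.} 31 (2010), 145--160. arXiv:0810.2607.
\bibitem[JS98]{JS98} B.~Jacquard and G.~Schaeffer, A bijective census of nonseparable planar maps, \emph{J. Combin. Theory Ser. A} 83 (1998), 1--20.
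\bibitem[Os94]{Os94} P.~Ossona de Mendez, \emph{Orientations bipolaires}, PhD thesis, EHESS, Paris, 1994.
\bibitem[Sc98]{Sc98} G.~Schaeffer, \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}, PhD thesis, Universit\'e Bordeaux I, 1998.
\bibitem[Tu62]{Tu62} W.~T. Tutte, A census of planar triangulations, \emph{Canad. J. Math.} 14 (1962), 21--38.
\bibitem[Tu63]{Tu63} W.~T. Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.
\bibitem[Wo80]{Wo80} N.~C. Wormald, A correspondence for rooted planar maps, \emph{Ars Combin.} 9 (1980), 11--28.
\end{thebibliography}

\end{document}
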